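\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\Y{\mathcal{Y}}
\def\eps{\varepsilon}

\begin{document}

\title{Scaling limit of stochastic 2D Boussinesq equations\\ with neither viscosity nor thermal diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-40pt}

\begin{abstract}
We consider the inviscid 2D Boussinesq system on the torus with transport noise, $L^2$ initial data and a thermal diffusivity $\kappa\ge0$ that is allowed to vanish. For noise of Kraichnan type with regularity $\alpha<1/3$, acting on wave numbers $|k|\ge N$, the system is globally well posed even when $\kappa=0$. As $N\to\infty$, its solution converges to that of the deterministic viscous system at the optimal rate $1/N$, uniformly in $\kappa\ge 0$ and on the whole time half-line. For arbitrary noise coefficients, we prove the scaling limit with a diffusivity that may tend to zero along the sequence.
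\end{abstract}

\section{Introduction}

Transport noise concentrated on small scales acts on large scales like a viscosity. Galeati \cite{Gal} proved this for linear transport equations, and Flandoli, Galeati and Luo \cite{FGL21} for the 2D Euler equations. Luo \cite{Luo} obtained the corresponding limit for the inviscid 2D Boussinesq system with a fixed thermal diffusivity $\kappa>0$, and rates in negative Sobolev norms, again for $\kappa>0$, were given in \cite[Section 3.2]{FGL24}. The case $\kappa=0$ was left open in \cite[Remark 1.3(ii)]{Luo}.

A second line of research, started by Coghi and Maurelli \cite{CM}, shows that spatially rough noise of Kraichnan type gives solutions additional regularity; see \cite{GGM,DGP,Row} for passive scalars and \cite{GLP,LT} for active scalars. Luo and Tang \cite{LT} recently used this effect to strengthen the scaling limit for the Euler and modified SQG equations. The aim of this paper is to show that rough noise can take the place of the thermal diffusivity in the Boussinesq system.

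\subsection{The 2D Boussinesq system and the role of diffusivity}

In vorticity form, the system without viscosity is
\begin{equation}\label{det}
\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,\qquad
\partial_t\omega+u\cdot\nabla\omega=\partial_1\theta,\qquad u=K*\omega,
\end{equation}
where $\theta$ is the temperature, $\omega$ the vorticity and $K$ the Biot--Savart kernel. For $\kappa>0$ it is globally well posed for smooth data \cite{Chae} and for data of Yudovich type \cite{DP}. The starting point of that theory is the estimate
\[
\|\omega_t\|_{L^2}\le\|\omega_0\|_{L^2}+\int_0^t\|\nabla\theta_r\|_{L^2}\,\d r\le \|\omega_0\|_{L^2}+\sqrt{t/\kappa}\,\|\theta_0\|_{L^2},
\]
which is also the basis of the stochastic results in \cite{Luo,FGL24}. It is lost when $\kappa=0$.

Rough noise does not repair it directly, because the regularity gained by a transported scalar is less than one derivative. For this reason Jiao and Luo \cite{JL}, who prove well-posedness on $\R^2$ with Kraichnan noise in the vorticity equation, keep $\kappa>0$; their introduction describes the system with $\kappa=0$ as apparently out of reach. The results of \cite{GLP} allow a forcing term in $L^1_tL^p_x$, $p\ge 2$, a class in which $\partial_1\theta$ cannot be placed.

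\subsection{The model and the main results}

We work on $\T^2=\R^2/(2\pi\Z)^2$ with normalized Lebesgue measure; the unit torus of \cite{Luo} is recovered by a dilation. All scalar functions have zero mean. We write $\Z^2_0=\Z^2\setminus\{0\}$, $\|f\|_s^2=\sum_{l\in\Z_0^2}|l|^{2s}|\hat f_l|^2$ for the $H^s$ norm, and $\|f\|=\|f\|_0$. Norms of pairs $U=(\theta,\omega)$ are the Euclidean combinations. The noise is
\[
W_t(x)=\sqrt{2\nu}\sum_{k\in\Z^2_0}\sigma_k\,a_k\,e^{ik\cdot x}\,W^k_t .
\]
Here $\nu>0$, $a_k=a_{-k}$ is a unit vector orthogonal to $k$, and the complex Brownian motions satisfy $\overline{W^k}=W^{-k}$ and $[W^k,W^l]_t=2t\delta_{k,-l}$. We always assume that
\begin{equation}\label{sym}
\sigma_k\in\R\ \text{ depends only on }|k|,\qquad \sum_k\sigma_k^2=1 .
\end{equation}
Adding the Stratonovich terms $\circ\,\d W\cdot\nabla\theta$ and $\circ\,\d W\cdot\nabla\omega$ to \eqref{det} gives the It\^o equations
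\begin{equation}\label{SB}
\left\{\begin{aligned}
&\d\theta+u\cdot\nabla\theta\,\d t=(\kappa+\nu)\Delta\theta\,\d t+\d W\cdot\nabla\theta,\\
&\d\omega+u\cdot\nabla\omega\,\d t=(\nu\Delta\omega+\partial_1\theta)\,\d t+\d W\cdot\nabla\omega,
\end{aligned}\right.\qquad u=K*\omega .
\end{equation}
Solutions are understood as in Definition \ref{def}. We denote by $\bar U=(\bar\theta,\bar\omega)$ the unique solution (see \cite[Theorem 4.1]{Luo}) of
\begin{equation}\label{lim}
\partial_t\bar\theta+\bar u\cdot\nabla\bar\theta=(\kappa+\nu)\Delta\bar\theta,\qquad
\partial_t\bar\omega+\bar u\cdot\nabla\bar\omega=\nu\Delta\bar\omega+\partial_1\bar\theta,\qquad \bar u=K*\bar\omega,
\end{equation}
with the same initial datum $U_0\in(L^2)^2$ as $U$.

The main theorem of \cite{Luo} fixes $\kappa>0$ and $T<\infty$. It states that if $\|\sigma\|_{\ell^\infty}\to0$, then $U-\bar U\to0$ in probability, uniformly over bounded sets of data, in
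\[
\mathcal X=\big(L^2(0,T;L^2)\cap C([0,T];H^-)\big)\times C([0,T];H^-),\qquad H^-=\textstyle\bigcap_{r>0}H^{-r}.
\]
Our main result concerns the coefficients used in \cite{LT}:
\begin{equation}\label{kr}
\sigma^N_k=c_N|k|^{-1-\alpha}\mathbf 1_{\{|k|\ge N\}},\qquad \alpha\in(0,\tfrac12),\quad N=1,2,\dots,
\end{equation}
where $c_N\asymp N^\alpha$ is fixed by \eqref{sym}. For this noise we prove in Theorem \ref{thm-wp} that solutions are pathwise unique for all $\kappa\geq 0$, and that they exist globally if $\alpha<1/3$ or $\kappa>0$. Put
\[
\|f\|_{\Y}^2=\sup_{t\le T}\|f_t\|_{-1}^2+\int_0^T\|f_t\|^2\,\d t .
\]

\begin{theorem}[Scaling limit for all $\kappa\ge0$]\label{main}
Let $\alpha\in(0,\frac12)$ and $\kappa\ge0$, and let $U$ be a solution of \eqref{SB} with $\sigma=\sigma^N$.
\begin{itemize}
\item[\rm(i)] Let $0\le s<1-\alpha$, $T\in(0,\infty]$ and $\|U_0\|\le R$. For all $1\le\lambda\le N$,
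\begin{equation}\label{upper}
\P\Big(\sup_{0\le r\le1}N^{r}\|U-\bar U\|_{L^\infty(0,T;H^{-r})}+N^{1-s}\|U-\bar U\|_{L^2(0,T;H^s)}>\lambda\Big)\le\frac{C}{\lambda^2}.
\end{equation}
The constant $C$ depends only on $\alpha,s,\nu,R$. In particular it does not depend on $\kappa$, $T$ or $N$.
\item[\rm(ii)] Let $U_0\ne0$ and $T<\infty$. There are $C'$ and $N_1$, depending on $\alpha,\nu,\kappa,T,U_0$, such that
\[
\P\big(N\|U-\bar U\|_{\Y}\le\lambda\big)\le C'\lambda^2\qquad\text{for all }\lambda>0,\ N\ge N_1 .
\]
\end{itemize}
\end{theorem}

Thus, for $\alpha<1/3$, the unique global solution with $\kappa=0$ converges to $\bar U$ in $\mathcal X$, and both components converge strongly in $L^2(0,\infty;H^s)$. For every nonzero datum the error in $\Y$ has exact order $1/N$.

The rate is new even for the Euler equations ($\theta_0=0$), where solutions exist for all $\alpha<1/2$. In that case \cite[Theorem 1.3(a)]{LT} gives, for $\alpha<(3-\sqrt5)/4$ and finite $T$, a root mean square error $O(N^{-\gamma})$ in $L^2(0,T;L^2)$ with $\gamma<3(1-\alpha)/8$. Theorem \ref{main} gives the exponent $1$, in probability.

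The second result applies to every noise, including those with finitely many modes.

\begin{theorem}[Arbitrary coefficients]\label{general}
Let $\sigma$ satisfy \eqref{sym}, and put $\eps=\|\sigma\|_{\ell^\infty}$ and $\eta=\eps\sqrt{\log(e/\eps)}$. Let $\kappa>0$, $T<\infty$ and $\|U_0\|\le R$. Let $U$ be a solution of \eqref{SB} which, like those constructed in \cite[Section 2]{Luo}, satisfies almost surely
\begin{equation}\label{luo-bounds}
\sup_{t\le T}\|\theta_t\|\le R,\qquad \kappa\int_0^T\|\theta_t\|_1^2\,\d t\le R^2,\qquad \sup_{t\le T}\|\omega_t\|\le R\big(1+\sqrt{T/\kappa}\,\big).
\end{equation}
Then, with $C=C(\nu,R,T)$,
\[
\P\Big(\|\theta-\bar\theta\|_\Y+\sup_{t\le T}\|\omega_t-\bar\omega_t\|_{-1}>\lambda\Big)\le\frac{C\eta}{(\kappa\wedge1)\lambda^2},\qquad 0<\lambda\le1 .
\]
\end{theorem}

Interpolation with \eqref{luo-bounds} shows that the error in $C([0,T];H^{-r})$, $0<r\le1$, is of order at most $\eta^{r/2}(\kappa\wedge1)^{-1/2}$ in probability. So Theorem \ref{general} contains the main theorem of \cite{Luo}. It also shows that convergence in $\mathcal X$ persists when $\kappa\to0$ with $\log(1/\kappa)=o(\log(1/\eps))$, and that the $H^{-1}$ error vanishes as soon as $\eta/\kappa\to0$.

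\begin{remark}\rm
(i) At $\kappa=0$ we need infinitely many modes. Some roughness is natural here. Since $\|\bar\theta_t\|\le e^{-\nu t}\|\theta_0\|$, a nonzero temperature that conserves its $L^2$ norm cannot converge in $\mathcal X$, and conservation is what one expects for smooth noise. We do not settle whether convergence in weaker topologies holds for $\kappa=0$ and finitely many modes.

(ii) For $\kappa=0$ and $1/3\le\alpha<1/2$, we do not prove global existence. Theorem \ref{main} then applies to any solution that exists on the time interval considered.
\end{remark}

The key step is an enstrophy bound without diffusivity. As long as $\|\omega\|\le\Lambda$, the noise dominates the advection at frequencies above some $L=L(\Lambda)$, and there $\theta$ and $\omega$ each gain $1-\alpha$ derivatives. Together they gain more than the one derivative needed to control the production term $\<\partial_1\theta,\omega\>$. Below $L$ the noise acts like a diffusivity of size $(N/L)^{2\alpha}$. If $\alpha<1/3$, the total production is $o(\Lambda^2)$, so large levels $\Lambda$ are unlikely to be reached.

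Several ingredients come from earlier work. The coercivity of the noise in $H^{-1}$ and its use for uniqueness are due to \cite{CM} on $\R^2$. Constructing solutions as limits in probability in $C([0,T];H^{-1})$ follows \cite{JL}. Absorbing the nonlinear flux in the balance of a regularized $L^2$ norm is the strategy of \cite{GLP}. The balance of Fourier energies appears in \cite{Gal,Row,LT}, and the use of a stochastic convolution to obtain rates comes from \cite{FGL24}.

Section 2 contains the a priori estimates and the well-posedness theorem. Theorems \ref{main} and \ref{general} are proved in Section 3. The appendix gives the deterministic stability estimate used in both proofs.

\section{Existence and uniqueness of solutions to \eqref{SB}}

We write $\<\cdot,\cdot\>$ and $\<\cdot,\cdot\>_{-1}$ for the inner products of $L^2$ and $H^{-1}$, and abbreviate
\[
\|f\|_*=\|f\|_{-1/2},\qquad B(a,f)={\rm div}\big((K*a)f\big).
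\]
The projections onto $\{|l|\le L\}$ and $\{|l|>L\}$ are $P_{\le L}$ and $P_{>L}$. The letter $M$ stands for a continuous local martingale starting at $0$, which may change from line to line. Unless stated otherwise, constants in this section depend only on $\alpha$ and $\nu$.

\begin{definition}\label{def}
Consider a filtered probability space satisfying the usual conditions, on which the $W^k$ are Brownian motions with respect to the filtration. A solution of \eqref{SB} is an adapted process $U=(\theta,\omega)$ with weakly continuous paths in $(L^2)^2$ which starts from $U_0$ and satisfies \eqref{SB} when tested against smooth functions.
\end{definition}

Such paths are locally bounded in $L^2$ and continuous in $H^{-r}$ for all $r>0$. No moment bound or energy inequality is required.

\begin{theorem}\label{thm-wp}
Let $\sigma=\sigma^N$ with $\alpha\in(0,\frac12)$ and $N\ge1$. Let $\kappa\ge0$ and $U_0\in(L^2)^2$. Then solutions of \eqref{SB} are pathwise unique. If $\alpha<1/3$ or $\kappa>0$, there is a solution on $[0,\infty)$ adapted to the noise.
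\end{theorem}

We begin with standard facts about the nonlinearity.

\begin{lemma}\label{lem-B}
For $a,b,f,h\in L^2$ and $\psi\in H^2$,
\begin{align}
|\<B(a,f),h\>_{-1}|&\lesssim\|a\|_*\|f\|\,\|h\|_*, &\<B(a,f),a\>_{-1}&=0,\label{B1}\\
|\<B(a,\Delta\psi),\psi\>|&\lesssim\|a\|\,\|\psi\|_{3/2}^2, &|\<B(a,f),f\>_{-1}|&\lesssim\|a\|\,\|f\|_*^2,\label{B2}\\
|\<B(a,b)+B(b,a),h\>_{-1}|&\lesssim\|a\|_*\|b\|_*\|h\|.\label{B3}
\end{align}
\end{lemma}

\begin{proof}
Let $v=K*a$. All the estimates use H\"older's inequality and the embedding $H^{1/2}\subset L^4$. For \eqref{B1}, write $\<B(a,f),h\>_{-1}=-\<f,v\cdot\nabla(-\Delta)^{-1}h\>$ and note that $v\cdot\nabla(-\Delta)^{-1}a=0$. For \eqref{B2}, integration by parts gives $\<B(a,\Delta\psi),\psi\>=\sum_{i,j}\int\partial_iv_j\,\partial_i\psi\,\partial_j\psi$; the second bound is the case $\psi=\Delta^{-1}f$. For \eqref{B3}, polarize the identity $B(a,a)={\rm curl\,div}(v\otimes v)$.
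\end{proof}

Next we record the action of the noise on quadratic functionals. A positive even weight $g$ on $\Z_0^2$ is identified with its Fourier multiplier, and we set
\[
Q_g(f)=\sum_lg(l)|\hat f_l|^2,\qquad \A g(l)=4\nu\sum_{k\ne-l}\sigma_k^2(a_k\cdot l)^2g(l+k).
\]
Suppose that $g(l)\asymp|l|^{-2}$ and $\d f=F\,\d t+\d W\cdot\nabla h$, where $f,h$ have paths in $L^2_tL^2$ and $F$ has paths in $L^2_tH^{-2}$. It\^o's formula in the triple $L^2\subset H^{-1}\subset H^{-2}$ (\cite[Theorem 4.2.5]{LR}, after localization) gives
\begin{equation}\label{ito}
\d Q_g(f)=\Big[2\<gf,F\>+\sum_l\A g(l)|\hat h_l|^2\Big]\d t+\d M .
\end{equation}
By lattice symmetry, the average of $(a_k\cdot l)^2$ over the lattice points of any circle centred at $0$ is $|l|^2/2$. Hence, if $h=f$, the It\^o correction and the part $\nu\Delta f$ of the drift together contribute $\sum_l\LL g(l)|\hat f_l|^2$, where
\[
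\LL g(l)=\A g(l)-2\nu|l|^2g(l)=4\nu\sum_{k\ne-l}\sigma_k^2(a_k\cdot l)^2\big(g(l+k)-g(l)\big).
\]
Let $G(l)=|l|^{-2}$. Since $a_k\cdot l=a_k\cdot(k+l)$, we have $\A G\le4\nu$. We write $\LL G=-2\nu m$, so that
\[
m(l)=2\sum_{k\ne-l}\sigma_k^2F_l(k),\qquad
F_l(x)=\sin^2\angle(x,l)\Big(1-\frac{|l|^2}{|x+l|^2}\Big)=\sin^2\angle(x,l)-\sin^2\angle(x,x+l).
\]

For the rest of this section $\sigma=\sigma^N$. Define
\[
\mu(r)=\min\{1,(N/r)^{2\alpha}\}.
\]
Then $\sum_{|k|\ge r}\sigma_k^2\asymp\mu(r)$, and $r\mu(r)=N^{2\alpha}r^{1-2\alpha}$ is increasing on $[N,\infty)$.

\begin{lemma}\label{lem-m}
There are $c,C>0$, depending only on $\alpha$, such that $m(l)\ge c\,\mu(|l|)-C/|l|$ for all $l\in\Z_0^2$.
\end{lemma}

\begin{proof}
If $|l|\le N/4$, then $|k+l|\ge3|l|$ on the support of $\sigma$, and so $m(l)\ge8/9$.

Let $|l|>N/4$. We compare the sum with an integral. Put $\varsigma(x)=c_N^2|x|^{-2-2\alpha}\mathbf 1_{\{|x|\ge N\}}$ for $x\in\R^2$, so that $\varsigma(k)=\sigma_k^2$. The Fourier series of the Poisson kernel gives
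\[
\frac1{2\pi}\int_0^{2\pi}\frac{\sin^2\varphi\,\d\varphi}{r^2+2r|l|\cos\varphi+|l|^2}=\frac1{2(r\vee|l|)^2}.
\]
Therefore the mean of $2F_l$ on the circle $|x|=r$ equals $(1-|l|^2/r^2)_+$, and
\[
2\int\varsigma F_l\,\d x\ge\frac34\int_{|x|\ge2|l|}\varsigma\,\d x\gtrsim\mu(|l|).
\]
It remains to show that the sum and the integral differ by $O(1/|l|)$. Using the first expression for $F_l$ when $|x|\le|l|/2$ and the second one otherwise, we get
\[
|F_l(x)|\lesssim1\wedge\frac{|x|}{|l|},\qquad|\nabla F_l(x)|\lesssim\frac1{|l|}+\frac1{|x+l|}.
\]
Compare each term of the sum with the integral over the unit square centred at $k$, setting $F_l(-l)=0$. There are three cases.
\begin{itemize}
\item If $|k|\le N+2$, only $O(N)$ squares contribute, and on them $|\varsigma F_l|\lesssim N^{-2}\cdot N/|l|$.
\item If $|k|>N+2$ and $|k+l|\le2$, there are $O(1)$ squares, and on them $|\varsigma F_l|\lesssim N^{2\alpha}|l|^{-2-2\alpha}\lesssim|l|^{-2}$.
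\item On each remaining square, the oscillation of $\varsigma F_l$ is at most $C\sigma_k^2(|l|^{-1}+|k+l|^{-1})$. The terms with $|k+l|\ge|l|/2$ add up to $O(1/|l|)$ by \eqref{sym}. For the others $\sigma_k^2\lesssim|l|^{-2}$, while $\sum_{0<|k+l|<|l|/2}|k+l|^{-1}\lesssim|l|$.
\end{itemize}
In each case the total error is $O(1/|l|)$.
\end{proof}

To pass from $H^{-1}$ to $L^2$ we use the weights and dissipation functionals
\[
g_L(l)=\frac{L^2}{L^2+|l|^2},\qquad\D_L(f)=\sum_l|l|^2g_L(l)\,\mu(L\vee|l|)\,|\hat f_l|^2,\qquad L\ge N .
\]
Directly from the definition,
\begin{equation}\label{Dlow}
\D_L(f)\ge\tfrac12\mu(L)\|P_{\le L}f\|_1^2+\tfrac14L^2\mu(L)\|P_{>L}P_{\le2L}f\|^2 .
\end{equation}

\begin{lemma}\label{lem-lyap}
There are $c_0,C_0>0$ such that, if $L\ge N$ and $L\mu(L)\ge C_0$, then
\[
\sum_l\LL g_L(l)|\hat f_l|^2\le-c_0\D_L(f).
\]
\end{lemma}

\begin{proof}
Put $a=|l|^2$, $b=|k+l|^2$ and $r=L\vee|l|$. The weight $g_L$ is a concave function of $G$. More precisely,
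\[
g_L(l+k)-g_L(l)=\frac{L^2a^2}{(L^2+a)^2}\Big(\frac1b-\frac1a\Big)-\frac{L^4}{(L^2+a)^2}\cdot\frac{(a-b)^2}{b(L^2+b)} .
\]
For $|k|\ge3r$ we have $b\ge4r^2$, so the last fraction is at least $9/20$. For the other $k$ we bound it below by $0$. Multiplying by $4\nu\sigma_k^2(a_k\cdot l)^2$ and summing over $k$, we find
\[
\LL g_L(l)\le-\frac{\nu L^2a}{(L^2+a)^2}\Big[2a\,m(l)+\frac9{10}L^2\sum_{|k|\ge3r}\sigma_k^2\Big].
\]
By Lemma \ref{lem-m}, the bracket is at least $c(L^2+a)\mu(r)-Cr$. Moreover $(L^2+a)\mu(r)\ge r^2\mu(r)\ge C_0r$. For $C_0$ large the bracket is thus at least $\frac c2(L^2+a)\mu(r)$, which proves the claim.
\end{proof}

We now add the terms $\delta\Delta\theta$ and $\delta\Delta\omega$, $\delta>0$, to the two equations in \eqref{SB}, keeping the noise unchanged. The resulting parabolic system has a unique global solution $U^\delta=(\theta^\delta,\omega^\delta)$, adapted to the noise, with paths in $C_tL^2\cap L^2_tH^1$. This is standard variational theory (see e.g.\ \cite{AV}). Indeed, the Galerkin argument of \cite[Section 2]{Luo} gives existence. The Gronwall argument of \cite[Section 4]{Luo} gives pathwise uniqueness, since the noise drops out of the $L^2$ balance of a difference, and the Yamada--Watanabe theorem applies. The solution satisfies
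\begin{equation}\label{energy}
\begin{aligned}
\|\theta^\delta_t\|^2+2(\kappa+\delta)\int_0^t\|\theta^\delta\|_1^2\,\d r&=\|\theta_0\|^2,\\
\|\omega^\delta_t\|^2+2\delta\int_0^t\|\omega^\delta\|_1^2\,\d r&=\|\omega_0\|^2+2\int_0^t\<\partial_1\theta^\delta,\omega^\delta\>\,\d r .
\end{aligned}
\end{equation}
The following estimate is the core of the paper. Its constants do not depend on $\kappa$, $\delta$, $N$ or $T$.

\begin{proposition}\label{prop-apriori}
There is $C_1\geq1$ with the following property. Let $\|U_0\|\le R$, $T<\infty$ and $\Lambda>0$, and suppose that
\begin{equation}\label{cond}
L\ge N,\qquad L\mu(L)\ge C_1(1+\Lambda).
\end{equation}
Put $\tau=T\wedge\inf\{t\ge0:\|\omega^\delta_t\|>\Lambda\}$ and $\Theta=1+\mu(L)^{-1}\min\{T,\mu(L)^{-1}\}$. Then
\[
\E\sup_{t\le\tau}\|\omega^\delta_t\|^2+\sup_{L'\ge L}\E\int_0^\tau\big(\D_{L'}(\theta^\delta)+\D_{L'}(\omega^\delta)\big)\d t\lesssim R^2\Theta,
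\qquad\P(\tau<T)\lesssim\frac{R^2\Theta}{\Lambda^2}.
\]
\end{proposition}

\begin{proof}
We omit the superscript $\delta$.

\emph{Step 1: the nonlinear flux.} Let $f\in\{\theta,\omega\}$ and $\psi=g_Lf$, so that $f=\psi-L^{-2}\Delta\psi$. Since $\<B(\omega,\psi),\psi\>=0$, estimate \eqref{B2} gives, for $t<\tau$,
\[
|\<g_Lf,B(\omega,f)\>|\lesssim\Lambda L^{-2}\|\psi\|_{3/2}^2
=\Lambda\sum_l|l|^2g_L(l)\frac{|l|}{L^2+|l|^2}|\hat f_l|^2\le\frac{\Lambda}{L\mu(L)}\D_L(f).
\]
In the last step we used $|l|/(L^2+|l|^2)\le1/r\le\mu(r)/(L\mu(L))$ with $r=L\vee|l|$. Choose $C_1\ge C_0$ so large that \eqref{cond} implies $2|\<g_Lf,B(\omega,f)\>|\le\frac12c_0\D_L(f)$.

\emph{Step 2: dissipation at each scale.} Define
\[
X=\E\int_0^\tau\sum_l|l|\,|\hat\theta_l|\,|\hat\omega_l|\,\d t,
\]
which is finite by \eqref{energy} and the definition of $\tau$. Apply \eqref{ito} with $g=g_L$, use Lemma \ref{lem-lyap} and Step 1, and discard the nonpositive terms containing $\kappa$ and $\delta$. On $[0,\tau]$ this gives
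\begin{align*}
\d Q_{g_L}(\theta)+\tfrac12c_0\D_L(\theta)\,\d t&\le\d M,\\
\d Q_{g_L}(\omega)+\tfrac12c_0\D_L(\omega)\,\d t&\le2\sum_l|l|\,|\hat\theta_l|\,|\hat\omega_l|\,\d t+\d M .
\end{align*}
Condition \eqref{cond} remains true when $L$ is replaced by any $L'\ge L$. Localizing, taking expectations and using $0\le Q_{g_{L'}}(f)\le\|f\|^2$, we obtain
\begin{equation}\label{scales}
\E\int_0^\tau\D_{L'}(\theta)\,\d t\lesssim R^2,\qquad\E\int_0^\tau\D_{L'}(\omega)\,\d t\lesssim R^2+X\qquad(L'\ge L).
\end{equation}

\emph{Step 3: the production of enstrophy.} Let $L_j=2^jL$ for $j\ge0$. By Cauchy--Schwarz, \eqref{Dlow} and \eqref{scales} with $L'=L_j$, the modes $L_j<|l|\le2L_j$ contribute to $X$ at most
\[
C\,\frac{L_j}{L_j^2\mu(L_j)}\,R(R^2+X)^{1/2}=C\,\frac{2^{-j(1-2\alpha)}}{L\mu(L)}\,R(R^2+X)^{1/2}.
\]
Since $\alpha<1/2$ and $L\mu(L)\ge1$, these terms add up to at most $CR(R^2+X)^{1/2}$.

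For the modes $|l|\le L$, the bound $\|\theta_t\|\le R$ together with \eqref{Dlow} and \eqref{scales} gives
\[
\E\int_0^\tau\|P_{\le L}\theta\|^2\,\d t\lesssim R^2\min\{T,\mu(L)^{-1}\},\qquad
\E\int_0^\tau\|P_{\le L}\omega\|_1^2\,\d t\lesssim\frac{R^2+X}{\mu(L)} .
\]
Applying Cauchy--Schwarz once more, we arrive at $X\lesssim\Theta^{1/2}R(R^2+X)^{1/2}$. As $X<\infty$ and $\Theta\ge1$, it follows that $X\lesssim R^2\Theta$.

Finally, \eqref{energy} gives $\E\sup_{t\le\tau}\|\omega_t\|^2\le R^2+2X$, and $\|\omega_\tau\|\ge\Lambda$ on $\{\tau<T\}$. Together with \eqref{scales}, this proves both assertions.
\end{proof}

The next lemma yields both uniqueness and convergence of the approximations. In it, $U^{\delta'}$ with $\delta'=0$ denotes an arbitrary solution of \eqref{SB} on $[0,T]$.

\begin{lemma}\label{lem-comp}
Let $0\le\delta'\le\delta$ with $\delta>0$. Let $U^{\delta'}$ and $U^\delta$ have the same noise and the same datum, with $\|U_0\|\le R$. Then for all $\Lambda,\lambda>0$,
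\[
\P\Big(\sup_{t\le T}\|U^{\delta'}_t-U^\delta_t\|_{-1}>\lambda\Big)\le\P\Big(\sup_{t\le T}\|U^{\delta'}_t\|>\Lambda\Big)+C_{\Lambda,R,T}\,\frac{\delta}{\lambda^2}.
\]
\end{lemma}

\begin{proof}
The difference $V=(p,w)=U^{\delta'}-U^\delta$ solves
\begin{align*}
\d p&=\big[(\kappa+\nu+\delta)\Delta p+(\delta'-\delta)\Delta\theta^{\delta'}-B(\omega^{\delta'},p)-B(w,\theta^\delta)\big]\d t+\d W\cdot\nabla p,\\
\d w&=\big[(\nu+\delta)\Delta w+(\delta'-\delta)\Delta\omega^{\delta'}-B(\omega^{\delta'},w)-B(w,\omega^\delta)+\partial_1p\big]\d t+\d W\cdot\nabla w .
\end{align*}
We apply \eqref{ito} with $g=G$ up to $\tau=T\wedge\inf\{t:\|U^{\delta'}_t\|>\Lambda\}$. The terms with a coefficient $\delta$ or $\delta'-\delta$ contribute at most
\[
-2\delta\|V\|^2+2\delta\|U^{\delta'}\|\,\|V\|\le\delta\Lambda^2.
\]
By \eqref{B1}, \eqref{B2} and $\|\theta^\delta\|\le R$, the nonlinear terms contribute at most $C(\Lambda+R)\|V\|_*^2$. Also $|\<\partial_1p,w\>_{-1}|\le\|V\|_*^2$. Lemma \ref{lem-m} and $\mu(|l|)\ge|l|^{-2\alpha}$ now give
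\[
\d\|V\|_{-1}^2\le\Big[\sum_l\big(-c|l|^{-2\alpha}+C(1+\Lambda+R)|l|^{-1}\big)|\hat V_l|^2+\delta\Lambda^2\Big]\d t+\d M .
\]
Since $2\alpha<1$, the sum is at most $A\|V\|_{-1}^2$ for some $A=A(\Lambda,R)\geq 0$. Hence
\[
e^{-At}\|V_t\|_{-1}^2+\delta\Lambda^2(T-t),
\]
stopped at $\tau$, is a nonnegative supermartingale. The maximal inequality gives $\P(\sup_{t\le\tau}\|V_t\|_{-1}>\lambda)\le e^{AT}\delta\Lambda^2T/\lambda^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wp}]
Take $\delta'=0$ in Lemma \ref{lem-comp}, let $\delta\to0$ and then $\Lambda\to\infty$. We see that every solution $U$ on $[0,T]$ satisfies
\begin{equation}\label{vv}
U^\delta\to U\quad\text{in probability in }C([0,T];H^{-1}).
\end{equation}
This proves pathwise uniqueness. It also shows that $\sup_t\|\theta_t\|\le\|\theta_0\|$ almost surely.

For existence, we claim that for each $T<\infty$,
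\begin{equation}\label{tight}
\lim_{\Lambda\to\infty}\,\sup_{\delta>0}\,\P\Big(\sup_{t\le T}\|\omega^\delta_t\|>\Lambda\Big)=0 .
\end{equation}
If $\kappa>0$, this follows from \eqref{energy}. If $\alpha<1/3$, we apply Proposition \ref{prop-apriori} with $L$ large and $\Lambda=L\mu(L)/C_1-1$. For fixed $N$ and $T$ we have $\Lambda\asymp L^{1-2\alpha}$ and $\Theta\lesssim L^{2\alpha}$. The probability in \eqref{tight} is therefore $O(L^{6\alpha-2})$, which tends to $0$.

By \eqref{tight} and Lemma \ref{lem-comp}, the family $U^\delta$ is Cauchy in probability in $C([0,T];H^{-1})$ as $\delta\to0$, for every $T$. Its limit $U$ is adapted to the noise. By lower semicontinuity and \eqref{tight}, its paths are locally bounded in $L^2$, hence weakly continuous. For smooth $\phi$ and $n\ge1$ we have
\begin{gather*}
|\<B(a,f),\phi\>|\le C_\phi\min\big\{\|a\|_{-1}\|f\|,\ \|a\|\,\|f\|_{-1}\big\},\\
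\sum_k\sigma_k^2\,|\<f,e^{ik\cdot x}a_k\cdot\nabla\phi\>|^2\le C_\phi\Big(n^2\|f\|_{-1}^2+\|f\|^2\sum_{|k|>n}\sigma_k^2\Big).
\end{gather*}
Together with \eqref{tight}, these bounds show that the nonlinear terms and the stochastic integrals in the weak formulation converge in probability. The linear terms clearly converge, so $U$ solves \eqref{SB}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}

In both proofs we subtract a stochastic convolution and apply Proposition \ref{prop-stab} of the appendix. Suppose that $\beta\ge\nu$ and
\[
\d Z=(\beta\Delta Z+F)\,\d t+\d W\cdot\nabla h,\qquad Z_0=0 .
\]
It\^o's formula for $Q_{G^r}(Z)$, Young's inequality and the Burkholder--Davis--Gundy (BDG) inequality give the usual estimate, for $r=1,2$:
\begin{equation}\label{linear}
\E\Big[\sup_{t\le T}\|Z_t\|_{-r}^2+\int_0^T\|Z\|_{1-r}^2\,\d t\Big]\le C_\nu\,\E\int_0^T\Big(\|F\|_{-r-1}^2+\sum_l\A(G^r)(l)\,|\hat h_l|^2\Big)\d t .
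\end{equation}
The energy identities for \eqref{lim} and Poincar\'e's inequality give, for all $\kappa\ge0$,
\begin{equation}\label{barU}
\sup_{t\ge0}\|\bar U_t\|^2+\int_0^\infty\|\bar U_t\|_1^2\,\d t\le C_\nu R^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Constants may now depend on $\alpha,s,\nu,R$. By monotone convergence we may assume $T<\infty$. Since $\lambda\le N$, enlarging $C$ allows us to assume $N\ge2C_1$.

Let $\mathcal E(U)$ denote the quantity compared with $\lambda$ in \eqref{upper}. It is lower semicontinuous on $C([0,T];H^{-1})$. By \eqref{vv} and the portmanteau theorem, it suffices to prove \eqref{upper} for $U^\delta$ with $0<\delta\le1/N$.

We apply Proposition \ref{prop-apriori} with $L=N$ and $\Lambda=N/(2C_1)$. Then \eqref{cond} holds, $\mu(L)=1$, and $\Theta\le2$ for every $T$. Hence
\begin{equation}\label{good1}
\P(\tau<T)\lesssim N^{-2},\qquad\E\sup_{t\le\tau}\|U^\delta_t\|^2+\E\int_0^\tau\|P_{\le N}U^\delta\|_1^2\,\d t\lesssim1 .
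\end{equation}
Using \eqref{Dlow} at the scales $L_j=2^jN$, we also get
\begin{equation}\label{good2}
\E\int_0^\tau\|P_{>N}U^\delta\|_s^2\,\d t\lesssim\sum_{j\ge0}\frac{L_j^{2s}}{L_j^2\mu(L_j)}\lesssim N^{2s-2},
\end{equation}
because $s<1-\alpha$. The same bound holds with $s$ replaced by $0$.

Define $Z=(Z^1,Z^2)$ by $Z_0=0$ and
\begin{align*}
\d Z^1&=(\kappa+\nu)\Delta Z^1\,\d t+\mathbf 1_{\{t\le\tau\}}\big(\delta\Delta\theta^\delta\,\d t+\d W\cdot\nabla\theta^\delta\big),\\
\d Z^2&=\nu\Delta Z^2\,\d t+\mathbf 1_{\{t\le\tau\}}\big(\delta\Delta\omega^\delta\,\d t+\d W\cdot\nabla\omega^\delta\big).
\end{align*}
If $|l|\le N/2$, then $|k+l|\ge N/2$ on the support of $\sigma^N$. Together with $\A G\le 4\nu$, this gives $\A G(l)\lesssim1\wedge(|l|^2/N^2)$ for all $l$. By \eqref{linear} with $r=1$, \eqref{good1} and \eqref{good2},
\begin{equation}\label{Zsmall}
\E\|Z\|_\Y^2\lesssim\E\int_0^\tau\Big(\delta^2\|U^\delta\|^2+N^{-2}\|P_{\le N}U^\delta\|_1^2+\|P_{>N}U^\delta\|^2\Big)\d t\lesssim N^{-2}.
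\end{equation}

Let $\zeta_0$ be the constant of Proposition \ref{prop-stab}, and consider the event
\[
\Xi_0=\{\tau=T\}\cap\{\|Z\|_\Y\le\zeta_0/2\}.
\]
By \eqref{good1} and \eqref{Zsmall}, its complement has probability $O(N^{-2})$. On $\Xi_0$ the pair $U^\delta-\bar U-Z$ solves \eqref{pert}, and $\|Z^2\|_{L^4(0,T;H^{-1/2})}\le\|Z^2\|_\Y$ by interpolation. Proposition \ref{prop-stab} therefore gives $\|U^\delta-\bar U\|_\Y\lesssim\|Z\|_\Y$ on $\Xi_0$.

For $0\le r\le1$ we have $N^r\|f\|_{-r}\le\|f\|\vee N\|f\|_{-1}$. Moreover,
\[
N^{1-s}\|U^\delta-\bar U\|_s\le N\|U^\delta-\bar U\|+N^{1-s}\|P_{>N}U^\delta\|_s+\|\bar U\|_1 .
\]
Using \eqref{barU}, we conclude that on $\Xi_0$,
\[
\mathcal E(U^\delta)\lesssim1+\sup_{t\le\tau}\|U^\delta_t\|+N\|Z\|_\Y+N^{1-s}\|P_{>N}U^\delta\|_{L^2(0,\tau;H^s)} .
\]
The right-hand side has a bounded second moment by \eqref{good1}--\eqref{Zsmall}. Chebyshev's inequality yields $\P(\mathcal E(U^\delta)>\lambda)\lesssim\lambda^{-2}+N^{-2}\lesssim\lambda^{-2}$.
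\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Constants may now depend on $\alpha,\nu,\kappa,T,U_0$. The difference $V=(p,w)=U-\bar U$ solves
\begin{align*}
\d p&=\big[(\kappa+\nu)\Delta p-B(\bar\omega,p)-B(w,\theta)\big]\d t+\d W\cdot\nabla\theta,\\
\d w&=\big[\nu\Delta w-B(\bar\omega,w)-B(w,\omega)+\partial_1p\big]\d t+\d W\cdot\nabla\omega .
\end{align*}
By \eqref{B1}, \eqref{B2}, \eqref{barU} and $\|\theta_t\|\le\|\theta_0\|$, the $H^{-1}$ pairing of the drift with $V$ is bounded in modulus by $C\|V\|^2$. So \eqref{ito} gives
\[
\d\|V\|_{-1}^2\ge\Big[\sum_l\A G(l)|\hat U_l|^2-C\|V\|^2\Big]\d t+\d M .
\]
Fix a mode $l$ with $\hat U_l(0)\ne0$, and let $b(t)$ be the squared modulus of the $l$-th Fourier coefficient of $\bar U_t$. By continuity, $\int_0^Tb\,\d t>0$. For $N\ge|l|$, the modes $N\le|k|\le2N$ alone give $\A G(l)\gtrsim N^{-2}$. Since $|\hat U_l|^2\ge b/2-\|V\|^2$ and $\A G\le4\nu$, we obtain
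\[
cN^{-2}\int_0^tb\,\d r+M_t\le\|V_t\|_{-1}^2+C\int_0^t\|V\|^2\,\d r .
\]
Let
\[
\tau=T\wedge\inf\Big\{t:\|V_t\|_{-1}^2+\int_0^t\|V\|^2\,\d r>\lambda^2N^{-2}\Big\}.
\]
The local martingale $M_{t\wedge\tau}$ is bounded above, so $\E M_\tau\ge0$. Consequently
\[
\P(\tau=T)\int_0^Tb\,\d t\le\E\int_0^\tau b\,\d t\lesssim\lambda^2 .
\]
Since $\{N\|V\|_\Y\le\lambda\}\subset\{\tau=T\}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Constants now depend on $\nu,R,T$. Put $\kappa_*=\kappa\wedge1$, so that $\sup_t\|\omega_t\|^2\lesssim\kappa_*^{-1}$. Let $Z_0=0$ and
\[
\d Z^1=(\kappa+\nu)\Delta Z^1\,\d t+\d W\cdot\nabla\theta,\qquad\d Z^2=\nu\Delta Z^2\,\d t+\d W\cdot\nabla\omega .
\]
Both components belong to $\Y$, by \eqref{linear} and $\A G\le 4\nu$. Splitting the sum at $|k+l|=1/\eps$, we find
\[
\sum_{k\ne-l}\sigma_k^2|k+l|^{-2}\lesssim\eta^2\qquad\text{for all }l.
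\]
As $|a_k\cdot l|\le|l|\wedge|k+l|$, this implies $\A G(l)\lesssim\eta^2|l|^2$ and $\A(G^2)(l)\lesssim\eta^2$. By \eqref{linear} and \eqref{luo-bounds},
\begin{equation}\label{Zgen}
\E\|Z^1\|_\Y^2+\E\sup_{t\le T}\|Z^2_t\|_{-2}^2\lesssim\eta^2/\kappa_* .
\end{equation}

Next we estimate $Z^2_t=\int_0^te^{\nu(t-r)\Delta}(\d W_r\cdot\nabla\omega_r)$ in $H^{-1/2}$. Put $\pi_l(r)=\sum_k\sigma_k^2|\hat\omega_{l-k}(r)|^2$. Then $\pi_l\lesssim\eps^2/\kappa_*$ and $\sum_l\pi_l\lesssim1/\kappa_*$. For fixed $t$, the BDG inequality in $H^{-1/2}$ gives
\[
\E\|Z^2_t\|_*^4\lesssim\E\Big(\int_0^t\sum_l|l|\,e^{-2\nu|l|^2(t-r)}\pi_l(r)\,\d r\Big)^2 .
\]
The modes $|l|\le1/\eps$ contribute to the time integral at most $C\eps^2\kappa_*^{-1}\sum_{|l|\le1/\eps}|l|^{-1}\lesssim\eps/\kappa_*$. For $|l|>1/\eps$ we have $|l|e^{-2\nu|l|^2r}\lesssim r^{-1/2}e^{-\nu r/\eps^2}$, and the integral of this function over $(0,\infty)$ is $O(\eps)$. So these modes also contribute $O(\eps/\kappa_*)$. Hence $\E\|Z^2_t\|_*^4\lesssim(\eps/\kappa_*)^2$. Since $\eps\le\eta\lesssim1$, the random variable
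\[
\zeta=\|Z^1\|_\Y+\|Z^2\|_{L^4(0,T;H^{-1/2})}
\]
satisfies $\E\zeta^2\lesssim\eta/\kappa_*$.

On $\{\zeta\le\zeta_0\}$, Proposition \ref{prop-stab} gives $\|\theta-\bar\theta\|_\Y+\|\omega-\bar\omega-Z^2\|_\Y\lesssim\zeta$. Splitting $\omega-\bar\omega$ at the frequency $\eta^{-1/2}$, we get on this event
\[
\|\omega_t-\bar\omega_t\|_{-1}\lesssim\zeta+\eta^{-1/2}\|Z^2_t\|_{-2}+\eta^{1/2}\|\omega_t-\bar\omega_t\| .
\]
By \eqref{Zgen}, \eqref{luo-bounds} and \eqref{barU}, the supremum in $t$ of the right-hand side has second moment $O(\eta/\kappa_*)$. Also $\P(\zeta>\zeta_0)\lesssim\eta/\kappa_*$. Chebyshev's inequality finishes the proof.
\end{proof}

\section{Appendix: Stability of the viscous Boussinesq system}

The estimate below is deterministic. Its constants are independent of $T$ and $\kappa$, and it involves no quantitative bound on the $L^2$ norm of the perturbed solution.

\begin{proposition}\label{prop-stab}
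Let $\kappa\ge0$ and $T<\infty$, and let $\bar U$ solve \eqref{lim} with $\|\bar U_0\|\le R$. Let $U=(\theta,\omega)\in L^\infty(0,T;L^2)$, and let $U$ and $Z=(Z^1,Z^2)$ belong to $C([0,T];H^{-1})\cap L^2(0,T;L^2)$. Suppose that $(\rho,y)=U-\bar U-Z$ vanishes at $t=0$ and solves
\begin{equation}\label{pert}
\left\{\begin{aligned}
\partial_t\rho&=(\kappa+\nu)\Delta\rho-B(\omega,\theta)+B(\bar\omega,\bar\theta),\\
\partial_ty&=\nu\Delta y-B(\omega,\omega)+B(\bar\omega,\bar\omega)+\partial_1(\theta-\bar\theta).
\end{aligned}\right.
\end{equation}
There are $\zeta_0\in(0,1]$ and $C$, depending only on $\nu$ and $R$, such that
\[
\zeta:=\|Z^1\|_\Y+\|Z^2\|_{L^4(0,T;H^{-1/2})}\le\zeta_0\quad\Longrightarrow\quad\|\rho\|_\Y+\|y\|_\Y\le C\zeta .
\]
\end{proposition}

\begin{proof}
Write $p=\theta-\bar\theta=\rho+Z^1$ and $w=\omega-\bar\omega=y+Z^2$. The nonlinear terms in \eqref{pert} are, up to sign,
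\[
B(w,\bar\theta)+B(\bar\omega+w,p)\qquad\text{and}\qquad B(\bar\omega,w)+B(w,\bar\omega)+B(w,w).
\]
The right-hand sides of \eqref{pert} lie in $L^2(0,T;H^{-2})$, so the $H^{-1}$ energy identities hold. By \eqref{B1}, \eqref{B3} and $|\<\partial_1p,y\>_{-1}|\le\|p\|\,\|y\|$,
\begin{align*}
\frac12\frac{\d}{\d t}\|\rho\|_{-1}^2+\nu\|\rho\|^2&\le C\|\rho\|_*\Big(\|w\|_*\|\bar\theta\|+\big(\|\bar\omega\|_*+\|w\|_*\big)\|p\|\Big),\\
\frac12\frac{\d}{\d t}\|y\|_{-1}^2+\frac\nu2\|y\|^2&\le C\|y\|\,\|w\|_*\big(\|\bar\omega\|_*+\|w\|_*\big)+\frac1\nu\big(\|\rho\|^2+\|Z^1\|^2\big).
\end{align*}
Set
\begin{gather*}
E=2\nu^{-2}\|\rho\|_{-1}^2+\|y\|_{-1}^2,\qquad D=\|\rho\|^2+\|y\|^2,\\
x=\|\rho\|_*+\|y\|_*,\qquad z=\|Z^2\|_*,\qquad b=\|\bar\theta\|^{1/2}+\|\bar\omega\|_* .
\end{gather*}
Then $x^4\lesssim ED$ by interpolation, and $\int_0^Tb^4\,\d t\le C(\nu,R)$ by \eqref{barU}. Multiply the first inequality by $2\nu^{-2}$ and add the second. This absorbs the term $\nu^{-1}\|\rho\|^2$. Using $\|w\|_*\le x+z$, $\|p\|\le D^{1/2}+\|Z^1\|$ and Young's inequality, we obtain
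\[
E'+cD\lesssim(x^2+z^2)(b^2+x^2+z^2)+\|Z^1\|^2 .
\]
Since $x^2b^2\lesssim b^2(ED)^{1/2}$, another application of Young's inequality gives, with new constants $c,C$,
\[
E'+cD\le C\big(b^4E+ED+z^2b^2+z^4+\|Z^1\|^2\big).
\]
The time integral of the last three terms is $O(\zeta^2)$ for $\zeta\le1$. As long as $E\le c/(2C)$, the term $CED$ can be absorbed on the left, and Gronwall's lemma yields
\[
E(t)+\int_0^tD\,\d r\le C'\zeta^2,\qquad C'=C'(\nu,R).
\]
Choose $\zeta_0\le1$ with $C'\zeta_0^2<c/(2C)$. The function $E$ is continuous and $E(0)=0$, so it never reaches $c/(2C)$. The last estimate therefore holds on all of $[0,T]$.
\end{proof}

\end{document}
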